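# Deciding Propagation Redundancy: Propagation Rules Are Optimal

Claude

*Autonomous unpublished manuscript*

A constraint is *propagation redundant* if removing it from a model never weakens propagation. Choi, Lee and Stuckey gave sufficient conditions for this in models joined by channeling constraints. They asked whether the analysis can be automated, given that a constraint may have exponentially many propagation rules. We determine when it can, for every class of constraints with polynomial-time propagators. Under a non-uniform form of the Exponential Time Hypothesis, redundancy can be decided in polynomial time if and only if a complete set of rules can be generated in polynomial time. If each constraint may be preprocessed, the condition is just that polynomially many rules suffice. The lower bounds hold even when the other model is logically equivalent, has two constraints, and is attached by a renaming. We also characterize the channels through which logical implication guarantees redundancy, and we show that deciding redundancy of a table constraint with respect to an equivalent set of clauses is coNP-complete.

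## 1. INTRODUCTION

In redundant modeling, two models of a problem are linked by channeling constraints so that each benefits from the propagation of the other. Many constraints of the combined model then prune nothing new, and the modeler would like to find and delete them.

Choi et al. [2004] give two general theorems for this purpose. By their Theorem 4.11, a constraint is propagation redundant if each of its propagation rules, translated through the channel, follows from a single constraint of the other model. By their Theorem 4.20, one logical implication from a single constraint is enough when the channel is *unrestrictive*. Both conditions are only sufficient, and the first may involve exponentially many rules. The authors suggest parameterized rules and implication tests as possible ways around this obstacle.

In this paper we replace the sufficient conditions by an exact one, valid for all channels and all sets of propagators, and we prove that it is optimal. The exact condition is an adaptation of the canonical basis of Guigues and Duquenne [1986]. Our main contribution is the optimality (Theorem 4.7). For *any* class of constraints with polynomial-time propagators, with no assumption on arity or closure properties, a polynomial-time redundancy algorithm can be turned into a polynomial-time rule generator. This assumes the hypothesis stated in Section 2.3. Thus no complete method is efficient on a class where rule generation is not.

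Section 2 fixes notation. Section 3 finds the exact range of validity of Theorem 4.20. Section 4 proves the exact test and the main theorem. Section 5 shows that a small rule set can be hard to find. Section 6 gives examples and limitations, Section 7 covers related work, and Section 8 concludes.

## 2. BACKGROUND

We use the framework of Choi et al. [2004]: integer variables, set variables whose domains are ranges, and a finite initial domain $D_{init}$. All domains lie below $D_{init}$, and all false domains are identified.

### 2.1 Domains and Boxes

An integer variable $x$ is a *coordinate* whose *values* are the statements $x=d$. A set variable $S$ gives one coordinate for each possible element $d$, with values $d\in S$ and $d\notin S$. Only values allowed by $D_{init}$ are counted. An *atomic constraint*, or atom, asserts or excludes one value.

Fix a constraint $c$. Let $V$ be the set of values of its coordinates, and let $N=|V|$. A *box* is a subset of $V$ that meets every coordinate, or is empty. The box of a domain is the set of values in $V$ that it allows. For a box $U$, let $D_U$ be the largest domain with box $U$.

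A *point* is a box with one value per coordinate, and we regard the solutions of $c$ as points. The *kernel* of $W\subseteq V$ is
$$K(W)=\bigcup\{t : t \text{ is a solution of } c,\ t\subseteq W\}.$$
The domain and set bounds propagator $dsb(c)$ replaces the box $W$ by $K(W)$. We call $W$ *consistent* if $K(W)=W$. Unions of consistent boxes are consistent. For a model $M$ we write $dsb(M)=\{dsb(c):c\in M\}$.

### 2.2 Propagators and Propagation Rules

A propagator is a monotone, contracting map on domains. The greatest common fixpoint of a set $F$ of propagators below $D$ is $solv(F,D)$. We write $F\gg F'$ if $solv(F,D)\sqsubseteq solv(F',D)$ for all $D$. This holds exactly when every fixpoint of $F$ is a fixpoint of $F'$. Hence:

> $F$ makes $c$ *propagation redundant*, that is $F\gg\{dsb(c)\}$, if and only if every fixpoint of $F$ has a consistent box.

A *propagation rule* $C\rightarrowtail a$ enforces the atom $a$ whenever the domain entails the conjunction of atoms $C$. A set of rules on the variables of $c$ is *complete* for $c$ if it has the same fixpoints as $dsb(c)$. Let $\rho(c)$ be the least size of a complete set.

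### 2.3 Classes of Constraints

A *class* $\mathcal C$ is a set of satisfiable constraints, each with a description of length $|c|\ge\max(N,2)$. We require that $V$ and $K(W)$ be computable in polynomial time from the description and $W$. Table constraints, cardinality constraints and `alldifferent` are examples.

The problem $\mathrm{Red}(\mathcal C)$ takes $c\in\mathcal C$ and a set $F$ of propagators, and asks whether $F\gg\{dsb(c)\}$. The propagators are given as Boolean circuits acting on the bit vectors of domains. An algorithm *with preprocessing* also receives a string of length $|c|^{O(1)}$ that depends only on $c$ and need not be efficiently computable.

By **ETH** we mean the following non-uniform version of the hypothesis of Impagliazzo and Paturi [2001]:

> There are $\delta>0$ and $n_0$ such that, for every $n\ge n_0$, any circuit deciding satisfiability of 3-CNF formulas in $n$ variables has size at least $2^{\delta n}$.

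## 3. CHANNELING CONSTRAINTS

A *channel function* $\Diamond$ is a bijection from the atoms on variables $X$ to the atoms on disjoint variables $Y$. The channel $C_\Diamond$ is the conjunction of all $a\Leftrightarrow\Diamond(a)$. Its propagator $F_\Diamond$ consists of the rules $a\rightarrowtail\Diamond(a)$ and $\Diamond(a)\rightarrowtail a$. So a fixpoint of $F_\Diamond$ entails $a$ if and only if it entails $\Diamond(a)$.

The channel is *unrestrictive* if every valuation of $X$ in $D_{init}$ extends to a solution of $C_\Diamond$. Theorem 4.20 of Choi et al. says that statement (a) below then holds. We show that this hypothesis can be weakened by one initial propagation, and no further.

THEOREM 3.1. *Let $D_0=solv(F_\Diamond,D_{init})$. The following are equivalent.*

*(a) For all constraints $c_X$ on $X$ and $c_Y$ on $Y$, if $\models D_{init}\wedge c_X\wedge C_\Diamond\to c_Y$ then $\{dsb(c_X)\}\cup F_\Diamond\gg\{dsb(c_Y)\}$.*

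*(b) Every valuation of $X$ in $D_0$ extends to a solution of $C_\Diamond$ in $D_{init}$.*

PROOF. Assume (b) and the implication in (a). Let $D$ be a non-false fixpoint of $dsb(c_X)$ and $F_\Diamond$, so $D\sqsubseteq D_0$. Let $u$ be a $Y$-value allowed by $D$, and let $a$ be the atom excluding $u$. Then $D$ does not entail $\Diamond^{-1}(a)$. As $D$ is a fixpoint of $dsb(c_X)$, some valuation $\theta\in D$ of $X$ satisfies $c_X$ and violates $\Diamond^{-1}(a)$.

Extend $\theta$ to a solution $\theta\cup\theta'$ of $C_\Diamond$. Then $\theta'$ satisfies $c_Y$ and takes the value $u$. Every $Y$-atom entailed by $D$ has a preimage entailed by $D$, and so holds in $\theta'$. Thus $\theta'\in D$, and $dsb(c_Y)$ keeps $u$.

Conversely, suppose that $\theta\in D_0$ does not extend. If $D_0$ fixes all of $X$, then (a) fails with $c_X\equiv(X=\theta)$ and $c_Y$ unsatisfiable. Otherwise some $X$-coordinate has at least two values in $D_0$. Let $u$ be the value of $\theta$ there, and let $a$ exclude $u$. Let the solutions of $c_X$ be $\theta$ and all valuations of $X$ in $D_0$ that avoid $u$. Then $D_{init}\wedge c_X\wedge C_\Diamond$ implies $a$, and hence implies $c_Y\equiv\Diamond(a)$. But $D_0$ is a fixpoint of $dsb(c_X)$ and $F_\Diamond$ that does not entail $\Diamond(a)$. □

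Our lower bounds use only *renaming* channels, in which $Y$ is a copy of $X$. These are unrestrictive in both directions. Call an instance $(c,F)$ *faithful* if $F=dsb(M_X)\cup F_\Diamond$ for a renaming $\Diamond$, and the solutions of $M_X$, restricted to the copies of the variables of $c$, are exactly the solutions of $c$. We consider two kinds of faithful instance:

— in a *two-constraint instance*, $M_X$ has two constraints;

— in a *clausal instance*, $M_X$ consists of disjunctions of at most three atoms.

If $M_X$ has only one constraint, then Theorem 3.1 shows that $c$ is always redundant.

## 4. PROPAGATION REDUNDANT CONSTRAINTS

Throughout this section $c$ is satisfiable. An unsatisfiable constraint is redundant exactly when propagation fails on $D_{init}$.

### 4.1 Useful Lemmas

A box $W$ is *critical* if it is inconsistent, but $W\cup t$ is consistent for every solution $t\not\subseteq W$. It is *essential* if it is maximal among the critical boxes with its kernel. Let $\beta(c)$ be the number of essential boxes. For a set $J$ of coordinates, let $W^J$ be $W$ together with all values of those coordinates.

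LEMMA 4.1. *Let $W$ and $W'$ be critical.*

*(a) If $W\subseteq U$, then $K(U)=K(W)$ or $W\subseteq K(U)$.*

*(b) The union of $W$ and a consistent box is $W$ or is consistent.*

*(c) The box $W\cup W'$ is consistent, or equals $W$ or $W'$, or is critical with kernel $K(W)=K(W')$.*

*(d) If $J$ is the set of coordinates on which $W$ and $K(W)$ differ, then $K(W^J)=K(W)$. Moreover, $W$ is not a point.*

PROOF. (a) If $K(U)\ne K(W)$, then $U$ contains a solution $t\not\subseteq W$, and hence contains the consistent box $W\cup t$.

(b) A consistent box not contained in $W$ contains a solution $t\not\subseteq W$, and $W\cup t$ is consistent.

(c) Apply (a) to both boxes with $U=W\cup W'$. If both lie in $K(U)$, then $U$ is consistent. If $K(U)=K(W)$ and $W'\subseteq K(U)$, then $U=W$, and the symmetric case is the same. In the remaining case all three kernels agree, so $U$ is inconsistent. For a solution $t\not\subseteq U$, the box $U\cup t=(W\cup t)\cup(W'\cup t)$ is consistent.

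(d) Suppose that some solution $t\subseteq W^J$ is not contained in $W$, and choose it with $t\setminus W$ minimal. Take a coordinate in which $t$ leaves $W$. It belongs to $J$, so it has a value $u\in W\setminus K(W)$. Some solution $t'\subseteq W\cup t$ contains $u$. Then $\emptyset\ne t'\setminus W\subsetneq t\setminus W$, a contradiction. Finally, if $W$ were a point, then $K(W)=\emptyset$ and $W^J=V$, so $c$ would have no solution. □

A family $\mathcal G$ of boxes is *admissible* if it is closed under union, contains all consistent boxes, and contains no points other than solutions. Its *operator* $g$ maps $U\subseteq V$ to the largest member of $\mathcal G$ contained in $U$.

A set $\mathcal E$ of critical boxes is *upward* if, with each member, it contains every larger critical box with the same kernel. By Lemma 4.1(b)–(d), the family
$$\mathcal G(\mathcal E)=\{\text{consistent boxes}\}\cup\mathcal E$$
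is then admissible. Every set of essential boxes is upward, and so is the set of all critical boxes.

We say that $F$ *realizes* $\mathcal G$ if the boxes of its fixpoints are exactly the members of $\mathcal G$. In that case $c$ is redundant if and only if $\mathcal G$ has no inconsistent member.

LEMMA 4.2. *Every admissible $\mathcal G$ is realized by a two-constraint instance. The instance can be built in polynomial time from $V$ and a circuit for $g$.*

PROOF. Let $\mathbf x$ be a copy of the variables of $c$, and let $val(\mathbf x)\subseteq V$ be the point that $\mathbf x$ takes. Add set variables $S,T\subseteq V$, whose copies in $Y$ are unconstrained. Put
$$c_1\equiv (S=T\ \wedge\ S\in\mathcal G),\qquad c_2\equiv(S\cup T=val(\mathbf x)).$$
The solutions restrict to the points of $\mathcal G$, so the instance is faithful.

At a non-false fixpoint, $c_1$ makes the upper bounds of $S$ and $T$ equal to a union of members of $\mathcal G$. By $c_2$, the box of $\mathbf x$ equals that union, so it lies in $\mathcal G$.

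Conversely, let $W\in\mathcal G$ be nonempty. Give $\mathbf x$ the box $W$, and give $S$ and $T$ the range $[\emptyset\,..\,W]$. For $c_1$, all values are supported by $S=T=\emptyset$ or $S=T=W$. For $c_2$, they are supported by $(S,T)=(t,\emptyset)$ or $(\emptyset,t)$ with $val(\mathbf x)=t$, as $t$ ranges over the points in $W$. So this is a fixpoint.

To compute $dsb(c_1)$, let $L$ be the union of the two lower bounds and $U$ the intersection of the two upper bounds. It fails if $L\not\subseteq g(U)$. Otherwise the new upper bound is $g(U)$, and the new lower bound is $\{u:L\not\subseteq g(U\setminus\{u\})\}$. The constraint $c_2$ splits into independent constraints, one per coordinate, each with three solutions per value. □

The next lemma adapts the simulation of monotone circuits by unit propagation [Bessiere et al. 2009].

LEMMA 4.3. *Suppose that an admissible $\mathcal G$ consists of the boxes $W$ with $f_u(W)=1$ for all $u\in W$, where each $f_u$ is a monotone circuit in the bits of $W$. Then a clausal instance realizing $\mathcal G$ can be built from these circuits in polynomial time.*

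PROOF. Take two disjoint copies of each circuit. Give each node $\gamma$ a Boolean variable $r_\gamma$, read as "$\gamma$ evaluates to 0". Use the following clauses.

— For an input node $\gamma$ reading the value $v$: "$v$ holds" $\vee\ r_\gamma$.

— For $\gamma=\gamma_1\wedge\gamma_2$: $r_{\gamma_1}\Rightarrow r_\gamma$ and $r_{\gamma_2}\Rightarrow r_\gamma$.

— For $\gamma=\gamma_1\vee\gamma_2$: $r_{\gamma_1}\wedge r_{\gamma_2}\Rightarrow r_\gamma$.

— For a node $\gamma$ that is the constant 0: $r_\gamma$.

— For the two outputs $o,o'$ of $f_u$: $r_o\wedge r_{o'}\Rightarrow$ "$u$ is excluded".

At a non-false fixpoint with box $W$, induction shows that $r_\gamma$ is true whenever $\gamma(W)=0$. Hence $W\in\mathcal G$.

Conversely, for nonempty $W\in\mathcal G$, make $r_\gamma$ true when $\gamma(W)=0$ and leave it unfixed otherwise. Every clause then has an entailed atom, or two non-falsified atoms on different variables. So nothing is pruned.

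If $W\in\mathcal G$ is a point, setting the unfixed variables to false gives a solution. Every solution is a fixpoint, and so restricts to a point of $\mathcal G$. The instance is therefore faithful. □

### 4.2 An Exact Test for Propagation Redundancy

A box $U$ *passes* for $F$ if the box of $solv(F,D_U)$ lies in $K(U)$. A set $\mathcal T$ of boxes is a *test set* if, for every $F$, the constraint $c$ is redundant exactly when all members of $\mathcal T$ pass. We say that $\mathcal T$ is *covering* if every critical $W$ lies in some $U\in\mathcal T$ with $K(U)=K(W)$.

THEOREM 4.4.

*(a) Every covering set $\mathcal T$, in particular the set of essential boxes, is a test set. It yields a complete set of at most $N|\mathcal T|$ rules.*

*(b) Every test set has at least $\beta(c)$ members, even if it need only be correct on two-constraint instances.*

*(c) Every complete set $\Sigma$ of rules yields a test set of size at most $|\Sigma|$. Hence $\beta(c)\le\rho(c)\le N\beta(c)$.*

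PROOF. (a) If $c$ is redundant, every box passes. Otherwise $F$ has a fixpoint $D$ with an inconsistent box $A$. Add solutions to $A$ for as long as this can be done keeping it inconsistent. The result is a critical box $W=A\cup K(W)$, so $A\not\subseteq K(W)$. Take $U\in\mathcal T$ with $W\subseteq U$ and $K(U)=K(W)$. Since $D\sqsubseteq solv(F,D_U)$, the box $U$ does not pass.

For $U\in\mathcal T$ and $u\in U\setminus K(U)$, take the rule "if all values outside $U$ are excluded, exclude $u$". These rules fix every consistent box, and all of $\mathcal T$ passes for them. So they are complete.

(b) For an essential $E$, realize $\mathcal G(\{E\})$ by Lemma 4.2. Then $c$ is not redundant, so some test $U$ fails. This means that $E\subseteq U$ and $E\not\subseteq K(U)$, so $K(U)=K(E)$ by Lemma 4.1(a). Suppose that the same $U$ also serves an essential $E'$. Then $E\cup E'$ has kernel $K(U)$, and is critical by Lemma 4.1(c). Maximality gives $E=E'$.

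(c) For each rule $C\rightarrowtail a$, take the largest box $U$ entailing $C$. Then $K(U)$ entails $a$. If $U$ passes, every fixpoint of $F$ that entails $C$ also entails $a$. So if all these boxes pass, every fixpoint of $F$ is a fixpoint of $\Sigma$. □

### 4.3 From Redundancy Algorithms to Rules

Theorem 4.4(b) concerns only methods that run propagation on test domains. A general algorithm can also inspect the model. To bound such algorithms, we want to hide a satisfiability problem among the essential boxes. The difficulty is that the model we build must recognize those boxes, and the corresponding problem for closure systems is coNP-complete [Babin and Kuznetsov 2010]. We overcome this by building the assumed redundancy algorithm into the model.

LEMMA 4.5. *Suppose that $\mathrm{Red}(\mathcal C)$ is decidable in polynomial time on two-constraint instances. Then there is a polynomial-time algorithm that, given $c\in\mathcal C$ and a circuit $P$, finds an essential box satisfying $P$ or reports that there is none. The same holds when both algorithms have preprocessing.*

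PROOF. By Lemma 4.2, given a circuit for the operator of an admissible family, we can decide whether the family has an inconsistent member.

*Step 1: finding an inconsistent member.* For $U\subseteq V$, consider
$$\{A\cup B: A\in\mathcal G,\ A\subseteq U,\ B\text{ consistent}\}.$$
This subfamily of $\mathcal G$ is admissible, with operator $Z\mapsto g(Z\cap U)\cup K(Z)$. It has an inconsistent member if and only if $\mathcal G$ has one inside $U$. Start with $U=V$, and delete values while the answer remains positive. The final $U$ is an inconsistent member of $\mathcal G$.

*Step 2: computing the operator $q$ of the family of all consistent or critical boxes.* Given $U$, start with $W=U$ and maintain $q(U)\subseteq W\subseteq U$. If $W$ misses a coordinate, return $\emptyset$. If $W$ is consistent, return $W$. Otherwise consider
$$\mathcal G_W=\{\text{consistent boxes}\}\cup\{W\cup B: B\text{ consistent},\ B\not\subseteq W\}.$$
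This family is admissible. Its operator maps $Z$ to $W\cup K(Z)$ if $W\subseteq Z$ and $K(Z)\not\subseteq W$, and to $K(Z)$ otherwise.

If $\mathcal G_W$ has no inconsistent member, then $W$ is critical, and we return it. Otherwise Step 1 finds an inconsistent member $W'=W\cup B$. We replace $W$ by $W\cap K(W')$ and repeat.

The new set is strictly smaller, since $W\subseteq K(W')$ would make $W'$ consistent. It still contains $q(U)$. This is clear if $q(U)$ is consistent. If $q(U)$ is critical, note that $K(W')\supseteq B$ is not contained in $W$. So $K(W')\ne K(q(U))$, and Lemma 4.1(a) gives $q(U)\subseteq K(W')$. Thus there are at most $N$ replacements.

*Step 3: searching an upward set.* Let $\mathcal E$ be upward and recognized by a given circuit. We claim that the operator of $\mathcal G(\mathcal E)$ maps $U$ to $q(U)$ if $q(U)\in\mathcal E$, and to $K(U)$ otherwise.

Let $G$ be the largest member inside $U$, so that $K(U)\subseteq G\subseteq q(U)\subseteq U$. If $q(U)\in\mathcal E$, then $G=q(U)$. If $G$ is inconsistent, then $G\in\mathcal E$ and $q(U)$ is a critical superset with the same kernel, so $q(U)\in\mathcal E$. This proves the claim.

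Converting the algorithm of Step 2 into a circuit now gives a circuit for this operator. By Step 1, we can find a member of $\mathcal E$ or learn that it is empty.

*Step 4: recognizing and finding essential boxes.* A box $W$ is critical if and only if $q(W)=W\ne K(W)$. The critical boxes strictly containing $W$ and having kernel $K(W)$ form an upward set. So Step 3 decides whether a critical $W$ is essential. Convert this recognition algorithm into a circuit, and apply Step 3 once more, to the upward set of essential boxes satisfying $P$.

Algorithms are converted into circuits to a constant nesting depth, so the total time is polynomial. All calls concern the same $c$, so a single preprocessing string serves throughout. □

LEMMA 4.6. *Assume ETH. For each $c\in\mathcal C$, let $\Omega_c$ be a set of bit strings of a common length at most $|c|$. Suppose that a polynomial-time algorithm, given $c$ and a circuit $P$, finds a member of $\Omega_c$ satisfying $P$ or reports that there is none. Then $|\Omega_c|\le|c|^{O(1)}$, and $\Omega_c$ can be listed in polynomial time. The size bound also holds if the algorithm has preprocessing.*

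PROOF. Suppose that $|\Omega_c|\ge4$, and put $n=\lfloor\frac12\log_2|\Omega_c|\rfloor\le|c|$. Choose a uniformly random affine map $h$ over $GF(2)$ from the strings to $\{0,1\}^n$. Its values are uniform and pairwise independent.

The number of preimages in $\Omega_c$ of a fixed $z\in\{0,1\}^n$ has mean $\mu=|\Omega_c|2^{-n}\ge2^n$ and variance less than $\mu$. By Chebyshev's inequality, it is zero with probability less than $2^{-n}$. So some $h$ maps $\Omega_c$ onto $\{0,1\}^n$.

A 3-CNF formula $\varphi$ in $n$ variables is then satisfiable if and only if some member of $\Omega_c$ satisfies $\varphi\circ h$. Hard-wire $c$, $h$ and any preprocessing string into the algorithm. This gives a circuit of size at most $|c|^a$ for satisfiability in $n$ variables, where $a$ does not depend on $c$. ETH yields
$$n\le\max\{n_0,\ (a/\delta)\log_2|c|\}.$$
Hence $|\Omega_c|<4^{n+1}\le|c|^{O(1)}$. To list $\Omega_c$, repeatedly let $P$ reject exactly the strings already found. □

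### 4.4 The Main Theorem

THEOREM 4.7. *Assume ETH, and let $\mathcal C$ be any class of constraints. The following are equivalent.*

*(1) $\mathrm{Red}(\mathcal C)$ is decidable in polynomial time.*

*(2) $\mathrm{Red}(\mathcal C)$ is decidable in polynomial time on two-constraint instances.*

*(3) A complete set of rules for $c\in\mathcal C$ can be computed in polynomial time.*

*If preprocessing is allowed in (1) and (2), they are both equivalent to*

*(3′) $\rho(c)\le|c|^{O(1)}$ for $c\in\mathcal C$.*

*If $\mathcal C$ consists of table constraints with $O(\log|c|)$ coordinates, in particular integer tables of bounded arity, both equivalences also hold with clausal instances in (2).*

PROOF. Given a complete rule set, Theorem 4.4(c) decides redundancy with one run of the solver per rule. So (3) implies (1), and (3′) implies (1) with preprocessing. Clearly (1) implies (2).

Assume (2). By Lemmas 4.5 and 4.6, there are polynomially many essential boxes, and they can be listed in polynomial time. Theorem 4.4(a) gives (3). With preprocessing, the same lemmas bound $\beta(c)$, which gives (3′).

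It remains to treat tables under the assumption that clausal instances are decidable in polynomial time. For a value $u$ and a solution $t$, define
$$s_u(W)=[u\in K(W)],\qquad p_t(W)=[t\subseteq W],\qquad p'_{u,t}(W)=s_u(W\cup t).$$
These functions have monotone circuits of size polynomial in the table. The vector $p(W)=(p_t(W))_t$ determines $K(W)$ and is determined by it.

Let $P$ be a circuit on such vectors. Push its negations to the inputs, at most doubling its size, and replace each $\neg p_t$ by $p'_{u,t}$. Call the resulting monotone circuit $P_u$, and put
$$f_u=s_u\vee\Big(P_u\wedge\bigwedge_t(p_t\vee p'_{u,t})\Big).$$
If $u\notin K(W)$, then $p_t(W)$ and $p'_{u,t}(W)$ are never both 1. For such $u$, we therefore have $f_u(W)=1$ exactly when $P(p(W))=1$ and $u\in K(W\cup t)$ for every solution $t\not\subseteq W$.

So the circuits $f_u$ define $\mathcal G(\mathcal E)$, where $\mathcal E$ is the upward set of critical boxes $W$ with $P(p(W))=1$. By Lemma 4.3, we can decide whether $\mathcal E$ is empty. Fixing one bit at a time, we can also find such a vector $p(W)$.

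Apply Lemma 4.6 to $\Omega_c=\{p(W):W\text{ critical}\}$. It shows that the critical boxes have polynomially many kernels $B$, and lists them if no preprocessing is used. By Lemma 4.1(d), the boxes $B^J$, with $J$ ranging over all sets of coordinates, form a covering set. There are polynomially many $J$, so Theorem 4.4(a) gives (3), or (3′) in the case of preprocessing. □

## 5. GENERATING PROPAGATION RULES

Conditions (3) and (3′) would coincide if a small rule set could always be found efficiently. We show that it cannot, even when all solutions are listed.

THEOREM 5.1. *Given a Boolean table constraint $c$ and a set $M$ of clauses on the same variables, it is coNP-complete to decide whether $dsb(M)\gg\{dsb(c)\}$. Hardness holds even when $M$ and $c$ have the same solutions.*

PROOF. A fixpoint with an inconsistent box certifies a negative answer, so the problem is in coNP.

For hardness, take a 3-CNF formula with nonempty clauses. Add 33 new variables, each with a positive unit clause. Call the result $\varphi$, with variables $\xi_0,\dots,\xi_{k-1}$ and clauses $C_0,\dots,C_{m-1}$.

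*The table.* There is a Boolean variable $y_u$ for each *position* $u\in\mathbb Z_{km}$, and a Boolean variable $z_\ell$ for each literal $\ell$. The *window* $I_w=\{w-k+1,\dots,w\}$ has *color* $w\bmod k$. It contains exactly one position of the form $ik$, its *marker*, whose clause is $C_i$. Every position lies in exactly one window of each color. The constraint $c_\varphi$ has two kinds of solution.

— In an *idle* solution, all $y$ variables are 0 and at most three $z$ variables are 1.

— In the *busy* solution $t(w,\ell)$, the $y$ variables are 1 exactly on $I_w$, and the $z$ variables are 1 exactly on $\{\xi_j,\neg\xi_j,\ell\}$. Here $j$ is the color of $I_w$, and $\ell$ is any literal in the clause of its marker.

*The clauses.* We regard domains as partial assignments. A *nogood* is a partial assignment that extends to no solution. It is *short* if it has at most 32 entries.

The windows through a position $v$ have at most two markers. Call a color $j$ *special* for $v$ if $\xi_j$ or $\neg\xi_j$ occurs in one of their clauses, and *ordinary* otherwise. Let $Z_v$ consist of the variables $z_{\xi_j},z_{\neg\xi_j}$ for special $j$, so $|Z_v|\le12$. For a value $\alpha$ and a partial assignment $R$ of $Z_v$, let $\Lambda(v,\alpha,R)$ be the set of ordinary colors of busy solutions extending $\{y_v=1,\alpha\}\cup R$. A *long* nogood is a nogood of the form
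$$Q\cup\{z_{\xi_j}=0:j\in\Lambda(v,\alpha,R)\},\qquad|Q|\le32.$$

Let $M$ consist of the negations of all short and long nogoods. Both $c_\varphi$ and $M$ can be constructed in polynomial time. A non-false $D$ is a fixpoint of $dsb(M)$ exactly when no such nogood lies in $D\cup\{\alpha\}$ for a value $\alpha$ allowed by $D$. Call $\alpha$ *supported* if some solution extends $D\cup\{\alpha\}$. At a fixpoint we have:

> (†) If $\alpha$ is allowed, $Q\subseteq D$, at most $s$ solutions extend $Q\cup\{\alpha\}$, and $|Q|+s<32$, then $\alpha$ is supported.

Otherwise we could add to $Q\cup\{\alpha\}$ one entry of $D$ violated by each of those solutions, and obtain a short nogood.

*An inconsistent fixpoint satisfies $\varphi$.* Let $D$ be a non-false fixpoint, and let $\alpha$ be allowed but unsupported.

First suppose that $D$ contains $y_v=1$. Let $R$ be the restriction of $D$ to $Z_v$. For an ordinary color $j$, at most three solutions extend $\{y_v=1,z_{\xi_j}=1\}$. They have color $j$ and agree outside $Z_v$. If $z_{\xi_j}=1$ is allowed, one of them extends $D$ by (†). If in addition $j\in\Lambda(v,\alpha,R)$, the solution witnessing this also extends $D$, and supports $\alpha$. So $D$ contains $z_{\xi_j}=0$ for every $j\in\Lambda(v,\alpha,R)$.

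At most 18 solutions with $y_v=1$ have a special color. Form $Q$ from $\{y_v=1,\alpha\}\cup R$ by adding, for each of them, an entry of $D\cup\{\alpha\}$ that it violates. Then $|Q|\le2+12+18=32$, and we obtain a long nogood inside $D\cup\{\alpha\}$, a contradiction.

So no $y$ variable is fixed to 1. Call a position or a literal *closed* if its variable is fixed to 0, and *open* otherwise. Let $L$ be the set of literals whose variables are fixed to 1. Any four true $z$ variables form a short nogood. Hence idle solutions support all allowed values except those of the form $y_u=1$, and $\alpha$ has this form. We make three observations.

(i) If $w$ is open and $w+1$ is closed, then by (†) some $t(w,\ell)$ extends $D$. Symmetrically, if $w$ is open and $w-1$ is closed, a solution whose window starts at $w$ extends $D$. A closed position within distance $k-1$ of $u$ would therefore give a support for $\alpha$. So all windows through $u$ consist of open positions.

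(ii) We have $|L|\le1$. Indeed, a busy solution making two given literals true has the color of one of them. At most six such solutions have $y_u=1$, so (†) would apply.

(iii) The clause of an open marker has an open literal, since otherwise that marker's value 1 would complete a short nogood.

Suppose that $\xi_j$ and $\neg\xi_j$ are both open for some $j$. If $L=\{\ell\}$ and $\neg\ell$ is open, choose $j$ to be the index of the variable of $\ell$. Let $I_w$ be the window of color $j$ through $u$, with marker $\mu$.

If $L\subseteq\{\xi_j,\neg\xi_j\}$, then (i) and (iii) give a support $t(w,\ell')$ for $\alpha$. Otherwise $L=\{\ell\}$ and $\neg\ell$ is closed. Then $\ell$ lies in the clause of $\mu$, for otherwise $\{y_\mu=1,z_\ell=1,z_{\neg\ell}=0\}$ would be a short nogood. So $t(w,\ell)$ supports $\alpha$. Both cases are impossible.

Thus no two opposite literals are open, and no busy solution extends $D$. As $u$ is open, the first statement in (i) shows that all positions are open. By (iii), the open literals meet every clause. Every truth assignment containing them satisfies $\varphi$.

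In particular, an inconsistent fixpoint fixes no $y$ variable. So $M$ and $c_\varphi$ have the same solutions.

*A satisfying assignment gives an inconsistent fixpoint.* Let $\sigma$ satisfy $\varphi$, and put $D_\sigma=\{z_\ell=0:\ell\text{ is false under }\sigma\}$. The values $y_u=1$ are unsupported. All other allowed values have idle supports.

Consider a nogood inside $D_\sigma\cup\{y_u=1\}$, and let $\xi_j$ be one of the 33 added variables. Take the window $I_w$ of color $j$ through $u$, and a true literal $\ell$ of its clause. Then $t(w,\ell)$ violates only the entry $z_{\neg\xi_j}=0$. So the nogood contains all 33 such entries. Short and long nogoods contain at most 32 of them. Hence $D_\sigma$ is a fixpoint.

We conclude that $c_\varphi$ is redundant if and only if $\varphi$ is unsatisfiable. □

COROLLARY 5.2.

*(a) Unless P = NP, no algorithm computes a complete set of rules for a table constraint $c$ in time polynomial in $|c|+\rho(c)$.*

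*(b) Unless NP = RP, some class $\mathcal C$ of tables satisfies (3′) although $\mathrm{Red}(\mathcal C)$ is not decidable in polynomial time.*

PROOF. (a) A clause propagates as one rule per literal. So if $\varphi$ is unsatisfiable, $M$ gives a polynomial bound on $\rho(c_\varphi)$. Run the algorithm for the corresponding time. If it does not halt, $\varphi$ is satisfiable. If it halts, use its output and Theorem 4.4(c) to decide redundancy.

(b) Take the constraints $c_\varphi$ for which $\varphi$ has at most one satisfying assignment. If there is one, $\sigma$, then every inconsistent fixpoint of $dsb(M)$ extends $D_\sigma$ and leaves $y_0$ unfixed. Adding the single rule $D_\sigma\rightarrowtail y_0=0$ therefore gives a complete set, and (3′) holds. A polynomial-time algorithm for $\mathrm{Red}(\mathcal C)$ would decide satisfiability of formulas with at most one solution. This implies NP = RP [Valiant and Vazirani 1986]. □

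## 6. DISCUSSION

The exact test finds redundancies that the condition of Theorem 4.11 of Choi et al. misses.

EXAMPLE 6.1. Take the permutation channel $x_i=j\Leftrightarrow y_j=i$ with $n\ge3$. Let $c_X\equiv(x_1=1\vee x_2=2)$ and $c_Y\equiv(y_1\ne3\vee y_2=2)$. The two rules of $c_Y$ give two tests. From $y_1=3$, propagation derives $x_1\ne1$, then $x_2=2$, then $y_2=2$. From $y_2\ne2$, it derives $x_1=1$, then $y_1=1$. So $c_Y$ is redundant. Yet $c_X$ does not imply the translated rule $x_3=1\to x_2=2$. □

To apply Theorem 4.7 one needs bounds on $\rho$. A rule that changes two boxes also changes their union. So if $r$ inconsistent boxes have pairwise consistent unions, then $\rho(c)\ge r$.

EXAMPLE 6.2. A binary integer constraint has a complete set of at most $N$ rules: exclude a value once all its supports are excluded. Its redundancy is therefore decidable in polynomial time, for any channel and any other model. □

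EXAMPLE 6.3. Consider $|S|=s$ over $n$ elements, with $0<s<n$, as in the social golfers problem. Fix an element $e$. The ranges $[A\,..\,A\cup\{e\}]$, for $|A|=s$ and $e\notin A$, are inconsistent and have pairwise consistent unions. So $\rho\ge\binom{n-1}{s}$. Although these rules have a short parameterized description, ETH excludes a polynomial-time redundancy algorithm for cardinality constraints. □

EXAMPLE 6.4. Consider the all interval series constraint $u=|x-y|$, with $x,y\in[1\,..\,n]$. Allow $u\in\{1,2\}$. For each $0\le i<\lfloor n/7\rfloor$, allow either the values $x=7i+1$ and $y=7i+3$, or the values $x=7i+4$ and $y=7i+6$. The value $u=1$ is unsupported in each such box, and the union of any two is consistent. So $\rho\ge2^{\lfloor n/7\rfloor}$. Under ETH, redundancy is intractable even on clausal instances. □

Three limitations remain. First, Theorem 4.7 is conditional. Some assumption is unavoidable, since $\mathrm{Red}(\mathcal C)$ always lies in coNP, but we need more than P ≠ NP. Second, for general classes the hard models contain a global constraint specified by a circuit for its propagator. We obtain clausal models only for tables with few coordinates. Third, the tables in Section 5 have unbounded arity. We do not know whether (3) and (3′) coincide for bounded arity.

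## 7. RELATED WORK

The framework and the question are due to Choi et al. [2004]. Hnich et al. [2004] compare propagation strength in dual models of permutation and injection problems. Apt and Monfroy [2001] and Abdennadher and Rigotti [2004] generate rules from tables. Corollary 5.2 limits the efficiency of any such generator whose output is complete.

Checking a rule by propagating its premise is a known technique. It appears in Brand [2003], and for clauses it is called absorption [Atserias et al. 2011; Bordeaux and Marques-Silva 2012]. Kučera and Savický [2020] and Savický [2023] describe unit propagation by Horn formulas, and bound the gap between irredundant and smallest formulas of equal propagation strength. The paired bits $p_t,p'_{u,t}$ in Theorem 4.7 are a variant of the dual rail encoding used there.

The complements of the consistent boxes form a closure system. Critical and essential boxes correspond to its quasi-closed and pseudo-closed sets, and Theorem 4.4 is in substance the minimality theorem of Guigues and Duquenne [1986]; see Wild [2014] for a survey. The hashing in Lemma 4.6 is standard. To our knowledge, Lemma 4.5 and the resulting classification against arbitrary algorithms are new.

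Babka et al. [2013] prove that propagation completeness of a CNF formula is coNP-complete. This is hardness for one class of inputs, and the solutions are not listed there. The closest result to Section 5 is that of Babin [2026], who settles a translation problem studied by Khardon [1995]. He shows that, unless P = NP, the canonical basis of a closure system given by generators cannot be computed in output-polynomial time. We claim no novelty for that general fact. Theorem 5.1 proves hardness for the restricted systems that arise from propagators, where each generator contains exactly one value of every variable.

## 8. CONCLUSION

We have given a necessary and sufficient test for propagation redundancy, and determined the channels through which logical implication from one constraint can replace it. Under ETH, the test is optimal for every class of constraints with polynomial-time propagators: redundancy is tractable exactly when complete rule sets can be generated efficiently, and tractable after preprocessing exactly when they are small.

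Two questions remain open. One is whether complete rule sets for tables of bounded arity can be generated in time polynomial in $|c|+\rho(c)$. The other is whether clausal models suffice for the lower bound on tables of arbitrary arity.
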